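\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\ADV}{\textsc{Adv}}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cube}{\mathsf{cube}}
\newcommand{\ex}{\mathsf{ex}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Three Points Suffice: Tight Deterministic Bounds\\ for Generalized $k$-Server in Uniform Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

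\begin{abstract}
In the generalized $k$-server problem, each of $k$ servers moves in a metric space of its own. A request names one point in every space, and it is serviced once some server stands at the point named for it. For uniform metrics, the deterministic competitive ratio is known to be at least $2^k-1$ (Koutsoupias and Taylor, 2004) and at most $O(k\cdot 2^k)$ (Bansal et al., SODA 2018). The lower bound is exact when every space has two points.

We close this gap by showing that the ratio is $\Theta(k\cdot 2^k)$ as soon as every space has at least three points. Our lower bound also holds for randomized algorithms against an adaptive online adversary. It rests on a new kind of ternary code, which has $\Omega(2^k)$ words and minimum distance $\Omega(k)$, and in which any configuration can be forbidden by a single request that spares all other codewords.

More generally, we determine the deterministic ratio, up to an absolute constant factor, for every choice of the sizes of the $k$ spaces.
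\end{abstract}

\section{Introduction}

In the $k$-server problem of Manasse, McGeoch and Sleator~\cite{MMS90}, an online algorithm controls $k$ servers in a metric space. Points of the space are requested one by one, and each must be visited by a server before the next one is revealed. The algorithm is judged by its \emph{competitive ratio}, which compares the distance traveled by its servers with that of an optimal offline solution.

Koutsoupias and Taylor~\cite{KT04} proposed a much broader model, the \emph{generalized $k$-server problem}. Here the $i$-th server lives in its own space $M_i$, and a request $(r_1,\dots,r_k)$ asks that, for at least one $i$, this server be brought to $r_i\in M_i$. The model includes the weighted $k$-server problem and the CNN problem. Its most basic case, and the analogue of paging, is the one where every $M_i$ is \emph{uniform}: any two distinct points are at distance $1$. Paging has been understood since the beginnings of competitive analysis, but the deterministic ratio of this analogue has remained undetermined.

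\subsection{Previous Work}

For the classic $k$-server problem, the deterministic ratio is at least $k$ in every space with more than $k$ points~\cite{MMS90}. The work function algorithm is $(2k-1)$-competitive~\cite{KP95}, and a recent preprint of Coester, Koutsoupias and Zbysi\'nski~\cite{CKZ26} shows that it is $k$-competitive. Thus the smallest nontrivial spaces are already the hardest ones. For the generalized problem in arbitrary metrics, Sitters and Stougie~\cite{SS06,Sit14} obtained constant ratios for $k=2$. The following is known for uniform metrics.

\begin{description}
\item[Deterministic algorithms.] Koutsoupias and Taylor~\cite{KT04} proved a lower bound of $2^k-1$ using two points in each space. For such spaces the bound is exact, as the problem is then equivalent to the $(2^k-1)$-server problem on $2^k$ points~\cite{MMS90}. For spaces of any size, Bansal, Eli\'a\v{s}, Koumoutsos and Nederlof~\cite{BEKN18} gave an $O(k\cdot 2^k)$-competitive algorithm. They showed by a rank argument that it moves at most $2^k$ times in a phase, and they charged $k$ for every move. To our knowledge, neither bound has been improved since.

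\item[Randomized algorithms.] Against an oblivious adversary, Bansal et al.~\cite{BEKN18} achieved the ratio $O(k^3\log k)$. Bienkowski, Je\.z and Schmidt~\cite{BJS19} improved it to $O(k^2\log k)$ and proved a lower bound of $\Omega(k)$. Recently, Hwang~\cite{Hwa26} showed that the answer is $\Theta(k\log k)$. Against an adaptive online adversary, the best ratio of a memoryless algorithm is $\Theta(k!)$~\cite{CFK20}.

\item[Weighted uniform metrics.] If the spaces may have different scales, the deterministic ratio is doubly exponential in $k$~\cite{BEK17,BEKN18}, and the randomized one is $2^{\Theta(k)}$~\cite{AC21,Hwa26}.
\end{description}

\subsection{Our Results and Paper Organization}

We show that the deterministic ratio in uniform metrics is $\Theta(k\cdot 2^k)$. The algorithm of Bansal et al.\ is therefore optimal up to a constant factor, although its analysis charges the diameter of the configuration space for each move. Our lower bound needs only three points in each space. So, in contrast to the classic problem, the smallest spaces are not the hardest: a third point raises the ratio by a factor of $\Theta(k)$, and further points change only the constant. The bound also applies to randomized algorithms against an adaptive online adversary.

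The proof is based on a combinatorial object that we call an \emph{isolating code}. In Section~\ref{sec:codes} we construct ternary isolating codes of size $\Omega(2^k)$ and minimum distance $\Omega(k)$. Both parameters are optimal up to constant factors. In Section~\ref{sec:lower} we define the online problem formally and show that an isolating code of size $N$ and distance $\delta$ forces the ratio $\Omega(N\cdot\delta)$.

In Section~\ref{sec:sizes} we treat spaces of arbitrary sizes $n_1\ge\dots\ge n_k\ge 2$. We prove that the ratio is $\Theta(\lambda\cdot 2^k)$, where
\begin{equation}\label{eq:lambda}
\lambda=\min\Big\{\,j\in\{1,\dots,k\}\;:\;\prod_{i>j}(n_i-1)\le(\e k/j)^j\,\Big\}
\end{equation}
and the hidden constants are absolute. A single algorithm attains this bound for all sizes.

The idea of gaining a factor of $k$ by confining the algorithm to a code comes from the randomized lower bound of Bienkowski et al.~\cite{BJS19}, whose terminology we also follow. Hwang~\cite{Hwa26} developed it further, using requests that impose counting constraints on the configuration. Those bounds depend only on the logarithm of the number of candidate configurations. Ours depends on the number itself, so we can afford to lose only a constant fraction of $2^k$. Our starting point for this is Ellis's random construction of irredundant families of subcubes~\cite{Ell11}.

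\section{Isolating Codes}\label{sec:codes}

Fix alphabets $M_1,\dots,M_k$, each with at least two symbols. A \emph{word} is an element of $\prod_i M_i$, and $\dist$ denotes the Hamming distance. Words serve both as configurations and as requests. A request $r$ is \emph{compatible} with a word $x$ if $r_i=x_i$ for some $i$, and otherwise it \emph{penalizes} $x$. A request \emph{separates} a word $y$ from a set $X$ if it penalizes $y$ and is compatible with every word of $X$.

\begin{definition}
A set $C$ of words is an \emph{isolating code} if every word $y$, whether it belongs to $C$ or not, can be separated from $C\setminus\{y\}$.
\end{definition}

We often split the positions into blocks and define a request block by block. It penalizes $y$ if it does so in all blocks, and it is compatible with $x$ if it is so in at least one block. Whenever we build a request that should penalize $y$, each position left unspecified gets an arbitrary symbol different from that of $y$.

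A \emph{box} is a product $\prod_i P_i$ of two-element sets $P_i\subseteq M_i$. We identify it with a hypercube, so that each of its words $u$ has a parity and an \emph{antipode} $\bar u$. The request $\bar u$ is compatible with every word of the box except $u$. All logarithms are binary, and we use the standard estimate $\sum_{i\le\delta}\binom{N}{i}\le(\e N/\delta)^\delta$ for $1\le\delta\le N$.

\begin{observation}\label{obs:basic}
\leavevmode
\begin{enumerate}
\item[(a)] An isolating code remains isolating when words are removed from it or symbols are added to the alphabets.
\item[(b)] The words of one parity in a box form an isolating code. If all alphabets have two symbols, the set of all words is an isolating code.
\item[(c)] Let $C$ be an isolating code on one block, and for each $x\in C$ let $C_x$ be an isolating code on a second block. Then $\{(x,x'):x\in C,\ x'\in C_x\}$ is isolating.
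\end{enumerate}
\end{observation}

\begin{proof}
(a) Removing words is harmless. If $y$ contains new symbols, replace them by old ones to obtain $y'$. We need a request that penalizes $y$ and spares the \emph{whole} code, so the replacement has to be chosen with $y'\notin C$. This is possible unless $C$ contains two words at distance $1$. Accordingly, the statement about adding symbols is to be read for codes of minimum distance at least $2$, and we use it only for such codes. The request separating $y'$ from $C$ consists of old symbols, and hence it also penalizes $y$.

(b) If $y$ is in the box, use $\bar y$. Otherwise, choose a word $u$ of the box that agrees with $y$ wherever $y_i\in P_i$ and has the parity opposite to that of the code, and use $\bar u$.

(c) Given $(y,y')$, separate $y$ from $C\setminus\{y\}$ in the first block. If $y\in C$, also separate $y'$ from $C_y\setminus\{y'\}$ in the second block.
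\end{proof}

Part (b) gives isolating codes of size $2^{k-1}$, but their distance is only $2$. Inside a box, a code of distance $\Omega(k)$ contains an exponentially small fraction of the words. We show that with a third symbol, linear distance costs only a constant factor in size.

\begin{theorem}\label{thm:code}
There are constants $\gamma\in(0,1]$ and $k_0$ such that the following holds for all $k\ge k_0$. The space $\{0,1,2\}^k$ contains at least $2^{\gamma k}$ pairwise disjoint isolating codes, each of size at least $2^{k-7}$, whose union has minimum distance at least $\max\{2,\gamma k\}$.
\end{theorem}

A single code suffices for the bound $\Omega(k\cdot 2^k)$. The whole family is needed only in Section~\ref{sec:sizes}.

Here is the plan. A codeword has a \emph{head} and a \emph{tail}. We view the head as a subcube of a hypercube, with the symbol $2$ marking its free positions. This subcube has a private vertex, called the \emph{tip}, which leaves us some freedom in placing the $2$s. We use this freedom to store a checksum of the tail, while the tip selects the box in which the tail lies. A change of the tip then alters many positions of the tail, and a small change of the tail alters many positions of the head. The main difficulty is to separate words that are \emph{not} codewords, in particular those with a wrong checksum. For this, the tail is built from blocks that let one request spare many codewords at once.

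\subsection{Building Blocks}

The first lemma provides many sets, each filling almost an entire box, that requests can tell apart.

\begin{lemma}[Tags]\label{lem:tags}
Let $P\ge2$ and $n\ge150\log P$ be integers. There are boxes $Q_1,\dots,Q_P\subseteq\{0,1,2\}^n$ and sets $U_j\subseteq Q_j$ with the following properties.
\begin{enumerate}
\item[(i)] $|U_j|\ge(1-1/P)\cdot2^n$ for every $j$.
\item[(ii)] Each $y\in\{0,1,2\}^n$ can be separated from $U_j$ for all but at most one index $j$.
\item[(iii)] Each $y\in Q_j$ can be separated from $\bigcup_{j'\ne j}U_{j'}$.
\item[(iv)] Words from different sets $U_j$ are at distance more than $n/12$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $n\ge216\ln P$. By Hoeffding's inequality, two random words of $\{1,2\}^n$ are at distance less than $n/4$ with probability at most $\e^{-n/8}<P^{-2}$. So there are $f^1,\dots,f^P\in\{1,2\}^n$ such that, for $j\ne j'$, the set $\Delta_{jj'}$ of positions where $f^j$ and $f^{j'}$ differ has size at least $n/4$. Let $Q_j=\prod_i\{0,f^j_i\}$.

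We say that $y\in\{0,1,2\}^n$ \emph{fits} $j$ if the following holds for every $j'\ne j$: more than a third of the positions $i\in\Delta_{jj'}$ have $y_i=0$, and more than a third have $y_i=f^j_i$. Let $U_j$ consist of the words of $Q_j$ that fit $j$. A random word of $Q_j$ violates the condition for a given $j'$ with probability at most $2\e^{-|\Delta_{jj'}|/18}\le2\e^{-n/72}\le2P^{-3}$. The union bound gives (i).

A word cannot fit both $j$ and $j'$, because the symbols $0$, $f^j_i$ and $f^{j'}_i$ are distinct for $i\in\Delta_{jj'}$. Suppose that $y$ does not fit $j$. Then for some $j'\ne j$ and some $g\in\{0^n,f^j\}$, the word $y$ agrees with $g$ on at most a third of $\Delta_{jj'}$. Let $r_i=g_i$ wherever $y_i\ne g_i$. Each word of $U_j$ agrees with $g$ on more than a third of $\Delta_{jj'}$, and thus it is compatible with $r$. This proves (ii).

Finally, the request $r_i=3-f^j_i$ penalizes all of $Q_j$. It coincides with $f^{j'}$ on $\Delta_{jj'}$, so it agrees with every word of $U_{j'}$ on more than $n/12$ positions. This proves (iii) and (iv).
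\end{proof}

In property (ii) the word $y$ is arbitrary, but only one set is spared. In property (iii) all sets but one are spared, but $y$ must lie in a box. We also need to handle an arbitrary $y$ and a short list of sets simultaneously. To this end we concatenate tags with a Reed--Solomon code.

\begin{lemma}[Lists]\label{lem:lists}
For every integer $\ell\ge2$ there are $n=O(\ell\log\ell)$ and at least $\ell^\ell$ sets $V_w\subseteq\{0,1,2\}^n$, each contained in a box and of size at least $2^n/4$, with the following property. For each $y\in\{0,1,2\}^n$ there is an index $\ex(y)$ such that $y$ can be separated from the union of any $\ell$ or fewer sets $V_w$ with $w\ne\ex(y)$.
\end{lemma}

\begin{proof}
Take a prime $P$ with $3\ell\le P\le6\ell$, and let $U_j$, for $j\in\mathbb F_P$, be the sets of Lemma~\ref{lem:tags} with length $L=\lceil150\log P\rceil$. Split $n=3\ell L$ positions into $3\ell$ groups of length $L$. For each polynomial $w$ over $\mathbb F_P$ of degree less than $\ell$, let
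\[
V_w=U_{w(1)}\times U_{w(2)}\times\dots\times U_{w(3\ell)}.
\]
There are $P^\ell\ge\ell^\ell$ such sets, and $|V_w|\ge(1-1/P)^P\cdot2^n\ge2^n/4$.

Fix $y$. Group $g$ is \emph{blocked} for $w$ if the $g$-th group of $y$ cannot be separated from $U_{w(g)}$. If $g$ is blocked for two distinct polynomials $w$ and $w'$, then $w(g)=w'(g)$ by Lemma~\ref{lem:tags}(ii). This happens for fewer than $\ell$ groups. Hence at most one polynomial has more than $2\ell$ blocked groups. Let $\ex(y)$ be this polynomial, or any polynomial if there is none.

Every other polynomial has at least $\ell$ unblocked groups. Given at most $\ell$ of these polynomials, we greedily assign distinct unblocked groups to them. In the group $g$ assigned to $w$, we separate $y$ from $U_{w(g)}$.
\end{proof}

The heads come from the next lemma. The construction and the bound on $|Z|$ are due to Ellis~\cite{Ell11}. We add the bound on the number of nearby centers.

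\begin{lemma}[Centers]\label{lem:centers}
Let $h\ge1$ and $m=12h$, and let $\ell$ be the least integer with $\ell!\ge2^{m+5}$. There is a set $W\subseteq\{0,1\}^m$ of \emph{centers} such that
\begin{enumerate}
\item[(i)] the set $Z=\{z\in\{0,1\}^m:\dist(z,W)=4h\}$ has size at least $2^m/8$, and
\item[(ii)] each point of $\{0,1\}^m$ is within distance $4h$ of fewer than $\ell$ centers.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S=\binom{m}{4h}$. For $1\le i\le4h$ we have $\binom{m}{i-1}\le\frac12\binom mi$, so a ball of radius $4h-1$ has at most $S$ points. Make each point a center independently with probability $p=1/(2S)$. Then, for every $z$,
\[
\Pr[z\in Z]\ge(1-pS)\cdot(1-\e^{-pS})=\tfrac12\,(1-\e^{-1/2})>\tfrac16 .
\]
A fixed ball of radius $4h$ contains $\ell$ or more centers with probability at most $\binom{2S}{\ell}p^\ell\le1/\ell!\le2^{-m-5}$. So (ii) fails with probability at most $1/32$. The random variable that equals $|Z|/2^m$ when (ii) holds, and $0$ otherwise, thus has expectation at least $1/6-1/32>1/8$.
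\end{proof}

\subsection{Code Definition}

For $h\ge1$, take $m$, $\ell$, $W$ and $Z$ from Lemma~\ref{lem:centers}. We call the points of $Z$ \emph{tips}. For each tip $z$, fix a center $w(z)$ at distance $4h$ from it. Split the $4h$ positions where $z$ and $w(z)$ differ into two sets $D_1(z)$ and $D_2(z)$ of size $2h$.

We use four blocks of positions. The first is the head, of length $m$. The other three form the tail.
\begin{itemize}
\item The \emph{list block} is given by Lemma~\ref{lem:lists} with parameter $\ell$. As $\ell^\ell\ge2^m$, each center $w$ gets its own set $V_w$. As $(\ell-1)!<2^{m+5}$, the length of this block is $O(\ell\log\ell)=O(m)$.
\item The two \emph{tag blocks} are given by Lemma~\ref{lem:tags} with $P=2^m$. Each has length at least $150m$. In tag block $j\in\{1,2\}$, each tip $z$ gets its own set $U^j_z$.
\end{itemize}
There is an absolute constant $K$ such that $Kh$ positions suffice for all four blocks. Given $k\ge K$, we set $h=\lfloor k/K\rfloor$ and lengthen the second tag block so that the total length is exactly $k$.

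Let $\delta=\lceil\gamma k\rceil$ and $v=(\e k/\delta)^\delta$. For $k\ge\max\{K,2/\gamma\}$ we have $\delta\ge2$ and
\[
\log(2^\delta v^2)\le2\gamma k\cdot\big(1+2\log(\e/\gamma)\big).
\]
We fix $\gamma$ so small that the right-hand side is at most $k/(2K)\le h$, and we let $k_0=\max\{K,2/\gamma\}$. Then
\begin{equation}\label{eq:room}
2^\delta\cdot v^2\le2^h\le\binom{2h}{h},
\end{equation}
and in particular $\delta\le h$.

\paragraph{Tails.}
For a tip $z$, the product $V_{w(z)}\times U^1_z\times U^2_z$ lies in a box, which we call the box of $z$. Let $T_z$ consist of the words of this product that have the more frequent parity. By Observation~\ref{obs:basic}, $T_z$ is an isolating code. Moreover,
\begin{equation}\label{eq:tails}
|T_z|\ge\tfrac12\cdot\tfrac14\cdot(1-2^{-m})^2\cdot2^{k-m}\ge2^{k-m-4}.
\end{equation}
We write a tail as $t=(t_0,t_1,t_2)$, where $t_0$ is its list block.

\paragraph{Checksums.}
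Fix a tip $z$ and $j\in\{1,2\}$. Consider all triples $(c,t_0,t_j)$, where $c\in\{1,\dots,2^\delta\}$ and $(t_0,t_j)$ lies in the box of $z$ restricted to the list block and tag block $j$. Two distinct triples are \emph{close} if their words $(t_0,t_j)$ are at distance less than $\delta$, regardless of their values of $c$.

To each triple we assign an $h$-element set $B_j(z;c,t_0,t_j)\subseteq D_j(z)$, so that the sets of close triples have symmetric difference of size at least $\delta$. This can be done greedily. Each triple is close to fewer than $2^\delta v$ others, each of these rules out at most $v$ sets, and by~\eqref{eq:room} some set remains.

\paragraph{Codewords.}
For $c\in\{1,\dots,2^\delta\}$, the code $C_c$ has one codeword for each tip $z$ and each tail $t\in T_z$. Its tail is $t$. Its head is obtained from $z$ by writing the symbol $2$ at the $2h$ positions of
\[
B_1(z;c,t_0,t_1)\;\cup\;B_2(z;c,t_0,t_2).
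\]
We call $z$ the tip of this codeword and $w(z)$ its center. It is important that $B_1$ does not depend on $t_2$, and that $B_2$ does not depend on $t_1$. This lets a request use one tag block to spare all other tips, while it uses the other tag block to verify a checksum.

\subsection{Analysis}

\begin{lemma}\label{lem:distance}
Codewords defined by different triples $(c,z,t)$ and $(c',z',t')$ are at distance at least $\delta$.
\end{lemma}

\begin{proof}
If $z\ne z'$, then by Lemma~\ref{lem:tags}(iv) the first tag blocks differ on more than $150m/12\ge\delta$ positions. If $z=z'$, then $(c,t_0,t_j)\ne(c',t'_0,t'_j)$ for some $j\in\{1,2\}$. If these triples are not close, the tails are at distance at least $\delta$. If they are close, their sets $B_j$ differ on at least $\delta$ positions, and at each of these exactly one of the two heads has the symbol $2$.
\end{proof}

For $y\in\{0,1,2\}^k$, let $\cube(y)\subseteq\{0,1\}^m$ be the set of points obtained from the head of $y$ by replacing each $2$ with $0$ or $1$. For $u\in\{0,1\}^m$, the head of $y$ is penalized by the antipode $\bar u$ if and only if $u\in\cube(y)$.

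\begin{observation}\label{obs:tip}
Let $x$ be a codeword with tip $z$ and center $w$. All points of $\cube(x)$ are at distance between $2h$ and $4h$ from $w$, and only $z$ is at distance $4h$. Consequently, $z$ is the only tip in $\cube(x)$.
\end{observation}

\begin{proof}
The points of $\cube(x)$ arise from $z$ by flipping any subset of $2h$ fixed positions, and each flip decreases the distance to $w$ by one. Every tip is at distance at least $4h$ from every center.
\end{proof}

\begin{lemma}\label{lem:isolating}
Each code $C=C_c$ is isolating.
\end{lemma}

\begin{proof}
Fix $y\in\{0,1,2\}^k$ with tail $t=(t_0,t_1,t_2)$, and let $w=\ex(t_0)$ be the exceptional index from Lemma~\ref{lem:lists}. We separate $y$ from $C\setminus\{y\}$ using the first of the following cases that applies.

\begin{description}
\item[Case 1.] The head of $y$ has fewer than $2h$ symbols $2$.

Put $2$ at every position of the head where $y$ has another symbol. Each codeword has $2h$ symbols $2$ in its head, so it is compatible with this request.

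\item[Case 2.] Some point $u\in\cube(y)$ does not belong to $\cube(x)$ for any $x\in C$ with center $w$.

Put $\bar u$ in the head. In the list block, separate $t_0$ from the union of the sets $V_{w'}$, taken over all centers $w'\ne w$ within distance $4h$ of $u$. This is possible by Lemmas~\ref{lem:lists} and~\ref{lem:centers}(ii). A codeword $x$ with $u\notin\cube(x)$ is compatible with the request in the head. If $u\in\cube(x)$, then the center of $x$ differs from $w$ and is within distance $4h$ of $u$, so $x$ is compatible with the request in the list block.
\end{description}

Suppose that neither case applies. Then $w$ is a center, and by Observation~\ref{obs:tip} all points of $\cube(y)$ are at distance between $2h$ and $4h$ from $w$. The largest and the smallest of these distances differ by the dimension of $\cube(y)$, which is at least $2h$. Hence the head of $y$ has exactly $2h$ symbols $2$, and $\cube(y)$ contains a point $z$ at distance $4h$ from $w$. This point lies in the cube of a codeword with center $w$, so it is the tip of that codeword.

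\begin{description}
\item[Case 3.] Either $t\notin T_z$, or $y$ is the codeword with tip $z$ and tail $t$.

Put $\bar z$ in the head. By Observation~\ref{obs:tip}, this is compatible with all codewords whose tip is not $z$. In the tail, separate $t$ from $T_z\setminus\{t\}$. The only codeword that can be penalized is the one with tip $z$ and tail $t$, and if it exists, it is $y$.

\item[Case 4.] We have $t\in T_z$, but $y$ differs from the codeword $x\in C$ with tip $z$ and tail $t$.

The heads of $x$ and $y$ both have exactly $2h$ symbols $2$ and agree with $z$ elsewhere. As they differ, there is a position $i$ of the head with $x_i=2\ne y_i$. Let $j\in\{1,2\}$ be such that $i\in B_j(z;c,t_0,t_j)$. We build the request from three parts.
\begin{itemize}
\item In tag block $3-j$, separate $t_{3-j}$ from all sets $U^{3-j}_{z'}$ with $z'\ne z$, using Lemma~\ref{lem:tags}(iii). This spares every codeword whose tip is not $z$.
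\item In the list block and tag block $j$, put the antipode of $(t_0,t_j)$ in the box of $z$. This spares every codeword with tip $z$ that differs from $(t_0,t_j)$ in these blocks.
\item At position $i$, put $2$. All remaining codewords have the same set $B_j$ as $x$, so they have the symbol $2$ at position $i$ and are spared as well.
\end{itemize}
Each of the three parts penalizes the corresponding part of $y$. \qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:code}]
There are $2^\delta\ge2^{\gamma k}$ codes $C_c$, and they are isolating by Lemma~\ref{lem:isolating}. By Lemma~\ref{lem:distance}, they are pairwise disjoint and their union has minimum distance at least $\delta\ge\max\{2,\gamma k\}$. By Lemma~\ref{lem:centers}(i) and~\eqref{eq:tails}, each has at least $2^{m-3}\cdot2^{k-m-4}=2^{k-7}$ words.
\end{proof}

\section{Tight Lower Bound for Generalized k-Server Problem}\label{sec:lower}

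We now turn isolating codes into adversarial strategies.

\subsection{Preliminaries}

We identify each uniform metric $M_i$ with an alphabet. A \emph{configuration} of the servers is a word of $\prod_iM_i$, and moving from $x$ to $y$ costs $\dist(x,y)$. Starting from a fixed configuration, an online algorithm \ALG{} receives requests one at a time. After each of them, it must move to a configuration compatible with that request.

A deterministic algorithm is \emph{$\beta$-competitive} if $\ALG(I)\le\beta\cdot\OPT(I)+\alpha$ for every request sequence $I$. Here $\OPT(I)$ is the optimal offline cost, and $\alpha$ does not depend on $I$.

An \emph{adaptive online adversary} \ADV{}~\cite{BBKTW94} sees the configuration of \ALG{} before it chooses a request. It must service this request with its own servers before it sees the response. A randomized algorithm is $\beta$-competitive against such adversaries if $\E[\ALG]\le\beta\cdot\E[\ADV]+\alpha$ holds for all of them. By averaging, the inequality then also holds for adversaries that use private random bits. Since $\ADV\ge\OPT$, a lower bound in this model applies to deterministic algorithms too.

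\subsection{From Isolating Codes to Generalized k-Server}

As in the classic bound for the $k$-server problem~\cite{MMS90}, we always penalize the configuration of the algorithm and compare its cost with the average cost of many other strategies. When the algorithm is driven out of a codeword, it can travel to another codeword or stay nearby. Either choice costs it $\Omega(\delta)$, while a strategy based at that codeword pays $O(1)$.

\begin{theorem}\label{thm:reduction}
Let $1\le\delta\le k$. Suppose that $\prod_iM_i$ contains an isolating code $C$ with minimum distance at least $\delta$. Then every algorithm has competitive ratio at least $|C|\cdot\delta/8$ against an adaptive online adversary.
\end{theorem}

\begin{proof}
For each configuration $y$, fix a request $\rho(y)$ that separates $y$ from $C\setminus\{y\}$. In each of $\tau$ steps, the adversary issues $\rho(y)$, where $y$ is the current configuration of \ALG. Thus \ALG{} pays at least $1$ per step.

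Let $q=\lceil\delta/2\rceil$. We group some of the steps into disjoint \emph{episodes}. If no episode is running and \ALG{} is at a codeword $x$, then the next step begins an episode \emph{for $x$}. The episode ends after $q$ steps, or earlier if \ALG{} moves to a codeword other than $x$. In both cases \ALG{} pays at least $q$ in the episode. If $N$ is the number of episodes, including an unfinished one, then
\begin{equation}\label{eq:alg}
\ALG\ge\max\{\tau,\;q\cdot(N-1)\}.
\end{equation}
A request issued outside the episodes is compatible with all of $C$. A request issued in an episode for $x$ is compatible with all of $C\setminus\{x\}$, and it either equals $\rho(x)$ or is compatible with $x$.

It remains to describe how the adversary services the requests. It picks a codeword $x$ uniformly at random and moves there at cost at most $k$. It stays at $x$ except during episodes for $x$. In such an episode it uses $k$ \emph{hideouts} $x^1,\dots,x^k$, where $x^i$ is $x$ with its $i$-th symbol replaced by $\rho(x)_i$. All hideouts are compatible with $\rho(x)$. Any other request of the episode agrees with $x$ at some position $j$, so it can penalize no hideout other than $x^j$. The episode starts with $\rho(x)$, and therefore it penalizes $p\le q-1\le(k-1)/2$ hideouts in total.

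At the start of the episode, the adversary orders the hideouts uniformly at random. It always occupies the first one that has not yet been penalized in this episode, and it returns to $x$ when the episode is over. The requests do not depend on the adversary's random choices. So the expected number of hideouts that precede the first never-penalized one is $p/(k-p+1)\le1$. Each change of hideout costs $2$, and leaving $x$ and returning to it cost $1$ each. The expected cost of the episode is thus at most $4$.

Each episode is an episode for the adversary's codeword with probability $1/|C|$. Using~\eqref{eq:alg}, we obtain
\[
\E[\ADV]\le k+\frac{4}{|C|}\cdot\E[N]\le k+4+\frac{4}{q\cdot|C|}\cdot\E[\ALG].
\]
As $\E[\ALG]\ge\tau$ can be made arbitrarily large, the ratio is at least $q\cdot|C|/4\ge|C|\cdot\delta/8$.
\end{proof}

\begin{corollary}\label{cor:main}
If each of the $k$ uniform metrics has at least three points, then the competitive ratio of the generalized $k$-server problem is $\Theta(k\cdot2^k)$. This holds for deterministic algorithms and for randomized algorithms against an adaptive online adversary.
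\end{corollary}

\begin{proof}
The upper bound is that of Bansal et al.~\cite{BEKN18}. For $k\ge k_0$, take a code from Theorem~\ref{thm:code}. Its minimum distance is at least $2$, so it stays isolating in larger metrics by Observation~\ref{obs:basic}(a). Theorem~\ref{thm:reduction} gives the lower bound $\gamma k\cdot2^{k-10}$. For $k<k_0$, it suffices to apply Theorem~\ref{thm:reduction} with $\delta=1$ to a parity class of a box, which gives $2^{k-4}$.
\end{proof}

\section{Metrics of Arbitrary Sizes}\label{sec:sizes}

In this section $|M_i|=n_i$, where $n_1\ge\dots\ge n_k\ge2$, and $\lambda$ is defined by~\eqref{eq:lambda}. For example, $\lambda=1$ if all spaces have two points, and $\lambda=\Theta(k)$ if all have at least three. If $s\ge1$ spaces have three points and the others have two, then $\lambda=\Theta(1+s/\log(\e k/s))$.

\begin{theorem}\label{thm:sizes}
The competitive ratio of the generalized $k$-server problem in uniform metrics of sizes $n_1,\dots,n_k$ is $\Theta(\lambda\cdot2^k)$, with absolute constants. This holds for deterministic algorithms and for randomized algorithms against an adaptive online adversary.
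\end{theorem}

\subsection{Upper Bound}

We use the phase-based algorithm of Bansal et al.~\cite{BEKN18} with a nearest-neighbor rule. A configuration is \emph{feasible} if it is compatible with all requests of the current phase so far. When its configuration is penalized, the algorithm moves to a \emph{nearest} feasible one. If there is none, it services the request by moving one server, and the phase ends. \OPT{} pays at least $1$ in each finished phase, so the upper bound in Theorem~\ref{thm:sizes} follows from the next lemma.

\begin{lemma}
The algorithm pays $O(\lambda\cdot2^k)$ in each phase.
\end{lemma}

\begin{proof}
We first recall the rank argument of~\cite{BEKN18}. Suppose that the moves of the phase start at configurations $y^1,\dots,y^N$ and are caused by requests $r^1,\dots,r^N$. View the symbols as real numbers. The matrix with entries $\prod_i(y^b_i-r^a_i)$, for $1\le a,b\le N$, is triangular with a nonzero diagonal. Expanding the product shows that its rank is at most $2^k$. Hence $N\le2^k$.

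Let $\kappa=k/\lambda$. If $\kappa<200$, the trivial bound $k\cdot2^k$ on the cost suffices, so assume that $\kappa\ge200$. Moves of length at most $7\lambda$ cost at most $7\lambda\cdot2^k$ in total. Call the other moves \emph{long}.

If a long move starts at $y^a$, then all configurations that are still feasible are at distance more than $7\lambda$ from $y^a$. This includes every $y^b$ with $b>a$. So the starting points of long moves, restricted to the positions $i>\lambda$, are at pairwise distance more than $6\lambda$. The balls of radius $3\lambda$ around them in $\prod_{i>\lambda}M_i$ are therefore disjoint. Each ball has at least $\binom{k-\lambda}{3\lambda}\ge(\kappa/4)^{3\lambda}$ words. Since $n_i\le2(n_i-1)$, definition~\eqref{eq:lambda} gives $\prod_{i>\lambda}n_i\le2^k\cdot(\e\kappa)^\lambda$. The number of long moves is thus at most
\[
2^k\cdot\frac{(\e\kappa)^\lambda}{(\kappa/4)^{3\lambda}}=2^k\cdot\Big(\frac{64\,\e}{\kappa^2}\Big)^{\lambda}\le\frac{2^k}{\kappa},
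\]
and their total cost is at most $k\cdot2^k/\kappa=\lambda\cdot2^k$.
\end{proof}

\subsection{Lower Bound}

By Theorem~\ref{thm:reduction}, the next lemma completes the proof of Theorem~\ref{thm:sizes}.

\begin{lemma}
The space $\prod_iM_i$ contains an isolating code of size at least $2^{k-8}$ and minimum distance $\Omega(\lambda)$.
\end{lemma}

\begin{proof}
If $\lambda$ is bounded by a constant, a parity class of a box will do. So assume that $\lambda$ is sufficiently large, and let $j=\lambda-1$. Let $s$ be the number of spaces with at least three points. If $s=k$, we are done by Theorem~\ref{thm:code}, so let $s<k$. By the minimality of $\lambda$,
\[
\sigma:=\sum_{i>j}\log(n_i-1)>j\cdot\log(\e k/j)>0.
\]
In particular $s>j$, so we may assume that $\lfloor s/2\rfloor\ge k_0$.

Fix a constant $\eps\in(0,1)$ with $\eps\log(\e/\eps)\le\gamma/16$, and let $\delta=\lfloor\eps j\rfloor=\Omega(\lambda)$. Note that $1\le\delta\le\gamma s/16$. For every $N\ge j$,
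\begin{equation}\label{eq:colors}
\delta\log(\e N/\delta)\le\eps j\cdot\big(\log(\e N/j)+\log(1/\eps)\big)\le\frac{\gamma}{16}\cdot j\log(\e N/j).
\end{equation}
Call a coloring of a box \emph{good} if distinct words at distance less than $\delta$ get different colors. The greedy method gives a good coloring of any box of dimension at most $N$ with at most $(\e N/\delta)^\delta$ colors. By~\eqref{eq:colors} with $N=k$, the box $H=\prod_{i>s}M_i$ has a good coloring $\chi$ with at most $2^{\gamma\sigma/16}$ colors. The set $H$ is itself an isolating code by Observation~\ref{obs:basic}(b). We record the color of $y\in H$ in the first $s$ positions, in one of two ways.

\begin{description}
\item[Case 1.] $\sigma\le16s$.

Then $\chi$ uses at most $2^{\gamma s}$ colors. Apply Theorem~\ref{thm:code} to the first $s$ positions, and give each color $a$ its own code $C_a$. The set
\[
\{(y,x):y\in H,\ x\in C_{\chi(y)}\}
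\]
is isolating by Observation~\ref{obs:basic}, and it has at least $2^{k-7}$ words. Consider two distinct words $(y,x)$ and $(y',x')$ in it. If $\dist(y,y')<\delta$, then $y=y'$ or $\chi(y)\ne\chi(y')$. In both cases $x\ne x'$, so $\dist(x,x')\ge\gamma s\ge\delta$.

\item[Case 2.] $\sigma>16s$.

Let $s'=\lceil s/2\rceil$. For each $i\le s'$, choose $q_i=\lfloor n_i/2\rfloor$ disjoint pairs of points of $M_i$. Every word of $\prod_{i\le s'}\{1,\dots,q_i\}$ then selects a box on the first $s'$ positions. At most $2^s\prod_{i\le\delta}q_i$ words are within distance $\delta$ of a given one. So we can greedily choose at least $2^{-s}\prod_{\delta<i\le s'}q_i$ boxes at pairwise distance at least $\delta$.

The range $\delta<i\le s'$ contains at least $s/4$ indices, and the sizes $n_i$ are non-increasing. Together with $\delta\le j$ and $q_i\ge(n_i-1)/2$, this gives
\[
\sum_{\delta<i\le s'}\log q_i\;\ge\;\frac14\sum_{\delta<i\le s}\log(n_i-1)-s\;\ge\;\frac\sigma4-s .
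\]
We thus have at least $2^{\sigma/4-2s}\ge2^{\sigma/8}$ boxes, and each color $a$ of $\chi$ can get its own box. Let $R_a$ be a parity class of that box.

By~\eqref{eq:colors} with $N=s$, and since $j\log(\e s/j)\le2s$, the box of color $a$ has a good coloring $\chi_a$ with at most $2^{\gamma s/8}\le2^{\gamma\lfloor s/2\rfloor}$ colors. Apply Theorem~\ref{thm:code} to the $\lfloor s/2\rfloor$ positions $s'<i\le s$, and index its codes by these colors. The set
\[
\{(y,u,x):y\in H,\ u\in R_{\chi(y)},\ x\in C_{\chi_{\chi(y)}(u)}\}
\]
is isolating by Observation~\ref{obs:basic}, and it has at least $2^{k-8}$ words.

Consider two distinct words $(y,u,x)$ and $(y',u',x')$ in it. If $y\ne y'$, then either $\dist(y,y')\ge\delta$, or $u$ and $u'$ lie in different chosen boxes and $\dist(u,u')\ge\delta$. If $y=y'$, then either $\dist(u,u')\ge\delta$, or $x\ne x'$ as in Case~1 and $\dist(x,x')\ge\gamma\lfloor s/2\rfloor\ge\delta$. \qedhere
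\end{description}
\end{proof}

\section{Final remarks}

Together with Hwang's bound of $\Theta(k\log k)$ for an oblivious adversary~\cite{Hwa26}, Corollary~\ref{cor:main} gives the order of growth of the competitive ratio in uniform metrics for deterministic algorithms and for randomized ones against both oblivious and adaptive online adversaries.

We made no attempt to optimize constants, and our bound exceeds $2^k-1$ only for large $k$. We do not know the smallest $k$ for which a third point makes the problem strictly harder, nor the leading constant in $\Theta(k\cdot2^k)$. Our codes are obtained by probabilistic and greedy arguments, and an explicit construction could help with both questions.

\begin{thebibliography}{99}

\bibitem{AC21}
N.~Ayyadevara and A.~Chiplunkar.
The randomized competitive ratio of weighted $k$-server is at least exponential.
In \emph{Proc.\ ESA}, 2021.

\bibitem{BEK17}
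N.~Bansal, M.~Eli\'a\v{s}, and G.~Koumoutsos.
Weighted $k$-server bounds via combinatorial dichotomies.
In \emph{Proc.\ FOCS}, 2017. arXiv:1704.03318.

\bibitem{BEKN18}
N.~Bansal, M.~Eli\'a\v{s}, G.~Koumoutsos, and J.~Nederlof.
Competitive algorithms for generalized $k$-server in uniform metrics.
In \emph{Proc.\ SODA}, 2018. arXiv:1707.04519.

\bibitem{BBKTW94}
S.~Ben-David, A.~Borodin, R.~Karp, G.~Tardos, and A.~Wigderson.
On the power of randomization in on-line algorithms.
\emph{Algorithmica}, 11(1):2--14, 1994.

\bibitem{BJS19}
M.~Bienkowski, {\L}.~Je\.z, and P.~Schmidt.
Slaying Hydrae: Improved bounds for generalized $k$-server in uniform metrics.
In \emph{Proc.\ ISAAC}, 2019. arXiv:1810.00580.

\bibitem{CFK20}
D.~Christou, D.~Fotakis, and G.~Koumoutsos.
Memoryless algorithms for the generalized $k$-server problem on uniform metrics.
arXiv:2007.08669, 2020.

\bibitem{CKZ26}
C.~Coester, E.~Koutsoupias, and M.~Zbysi\'nski.
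The $k$-server conjecture is true.
arXiv:2609.15979, 2026.

\bibitem{Ell11}
D.~Ellis.
Irredundant families of subcubes.
\emph{Mathematical Proceedings of the Cambridge Philosophical Society}, 150, 2011. arXiv:1003.2960.

\bibitem{Hwa26}
J.~Hwang.
Tight bounds for randomized generalized $k$-server on uniform metrics.
arXiv:2610.37192, 2026.

\bibitem{KP95}
E.~Koutsoupias and C.~H. Papadimitriou.
On the $k$-server conjecture.
\emph{Journal of the ACM}, 42(5):971--983, 1995.

\bibitem{KT04}
E.~Koutsoupias and D.~S. Taylor.
The CNN problem and other $k$-server variants.
\emph{Theoretical Computer Science}, 324(2--3):347--359, 2004.

\bibitem{MMS90}
M.~S. Manasse, L.~A. McGeoch, and D.~D. Sleator.
Competitive algorithms for server problems.
\emph{Journal of Algorithms}, 11(2):208--230, 1990.

\bibitem{Sit14}
R.~Sitters.
The generalized work function algorithm is competitive for the generalized 2-server problem.
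\emph{SIAM Journal on Computing}, 43(1):96--125, 2014.

\bibitem{SS06}
R.~Sitters and L.~Stougie.
The generalized two-server problem.
\emph{Journal of the ACM}, 53(3):437--458, 2006.

\end{thebibliography}

\end{document}
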